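\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\Qd}{\overline{Q}}
\newcommand{\footer}[1]{{\def\thefootnote{}\footnotetext{#1}}}

\begin{document}
\footer{\textbf{AMS Classification} \emph{Primary}: 60B11, 60E15.
\emph{Secondary}: 46B09, 46E30.}

\noindent{\Large\bf Infinite order lower decoupling by a convex combination}

\medskip
\noindent\rule{\textwidth}{1pt}

\noindent{\small Szulga's lower decoupling theorem compares a sign-randomized
nonhomogeneous chaos in a Banach space with its decoupled version, uniformly in
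the order of the chaos. We derive it from a counting identity and Jensen's
inequality. The proof works for every convex function and gives an absolute
constant. For symmetric variables the signs may be dropped from the decoupled
side. We show by an example that they cannot be dropped from both sides.}

\noindent\rule{\textwidth}{1pt}

\noindent{\small\textbf{KEY WORDS}: decoupling, random chaos, Walsh functions,
polarization, convexity, Orlicz space, $K$-convexity.}

{\small\tableofcontents}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{INTRODUCTION}

Decoupling of multilinear forms in independent random variables goes back to
McConnell and Taqqu \cite{McCT} and Kwapie\'n \cite{Kwa}. Their results, and the
later ones in \cite{Pen,PMS}, concern polynomials of a fixed degree. Szulga
\cite{Szu} freed the comparison from the degree of the polynomial by giving each
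homogeneous component its own multiplier.

His principal result, the lower decoupling theorem \cite[Theorem 3.5]{Szu},
reads as follows. Let $Q_k$ be symmetric diagonal-free $k$-linear forms with
values in a Banach space. Let $\bX_1,\bX_2,\ldots$ be independent copies of a
sequence $\bX$ of independent random variables, and let $(w_k)$ be Walsh
functions independent of all these sequences. Then
\begin{equation}\label{main}
\Big\|\sum_{k=0}^n w_k\,Q_k(\bX_1,\ldots,\bX_k)\Big\|\le
\Big\|\sum_{k=0}^n w_k\,\frac{(2ck)^k}{k!}\,Q_k(\bX,\ldots,\bX)\Big\|.
\end{equation}
The norm is that of an Orlicz space $L^\varphi$ such that $\varphi^a$ is convex
for some $a<1$, and $c$ depends on $\varphi$.

The only earlier proof of (\ref{main}) that we know is the one in \cite{Szu}. It
polarizes all components at once, and must then replace all the averages
$(\bX_1+\cdots+\bX_k)/k$ by $c\bX$ simultaneously. That step uses an induction
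over the rows of the matrix (``slicing''), the contraction principle, and an
Orlicz version of Doob's maximal inequality. The last of these is the source of
the restriction on $\varphi$.

We show that the whole step can be avoided. Averaging over the signs reduces the
coupled chaos to its constant term plus any one chosen component. The decoupled
chaos is a convex combination of copies of these two-term chaoses. Hence
(\ref{main}) follows from Jensen's inequality for finite averages. One may take
$c=2$, and $\varphi$ need only be convex.

The treatment of a single component is not new. Lemma \ref{count} combines the
polarization formula of Mazur and Orlicz \cite{MazO} with de la Pe\~na's device
of choosing a column separately in each row \cite{Pen}. It is a pointwise form
of the homogeneous inequality of de la Pe\~na, Montgomery-Smith and Szulga
\cite[Theorem 2.1(B)]{PMS}, with the same constant, and we prove it in full.
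Estimating a polynomial degree by degree, and absorbing exponential constants by
a dilation, are also familiar ideas (cf.\ \cite{OZ,CMS}). Our contribution is
the convex combination (\ref{comb}). It keeps the constant term inside every
piece, so no constant appears outside the norm.

The statement in \cite{Szu} ends with the assertion that the Walsh functions are
unnecessary for symmetric variables; no separate argument is given for it. We
prove the assertion for the left side of (\ref{main}). \emph{Read as a claim
about both sides, it is false}, already for Rademacher chaoses of degree two in
a two-dimensional space. This is the only part of the statement that we do not
prove.

Section 2 contains the notation and the counting identity. The theorem is proved
in Section 3.1. The rest of Section 3, which that proof does not use, gives the
counterexample and identifies the spaces where a sign-free inequality survives.
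Section 4 records some by-products.

\section{RANDOM POLYNOMIALS}

\subsection{Notation}

We write $[1,n]=\{1,\ldots,n\}$, and $|\bb|$ for the cardinality of a set $\bb$.
Let $\BE$ be a real Banach space. We consider families $\bm f=(f_0,\ldots,f_n)$,
where $f_0\in\BE$ and $f_k:\mathbb N^k\to\BE$. Each $f_k$ is finitely supported,
is symmetric in its arguments, and vanishes when two arguments coincide. Fix
$N\ge n$ such that every $f_k$ is supported in $[1,N]^k$. For vectors
$\bx_j=(x_{ji})_{i\le N}$ and $\bx$ in $\R^N$, put
\[
Q_k(\bx_1,\ldots,\bx_k)=\sum_{i_1,\ldots,i_k}f_k(i_1,\ldots,i_k)\,
x_{1i_1}\cdots x_{ki_k},\qquad Q_k(\bx)=Q_k(\bx,\ldots,\bx),
\]
and let $Q_0=f_0$.

As in \cite{Szu}, $\bX=(X_i)$ is a sequence of independent real random
variables, and the columns of $\BX=[\bX_1,\ldots,\bX_n]$ are independent copies
of $\bX$. The $X_i$ may have different laws. No symmetry or integrability is
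assumed. The decoupled components are
\[
\Qd_k=Q_k(\bX_1,\ldots,\bX_k),\qquad \Qd_0=f_0 .
\]

A Walsh function is a finite product of terms of a Rademacher sequence
$(\varepsilon_i)$. Throughout, $\bm w=(w_0,\ldots,w_n)$ consists of distinct
Walsh functions and is independent of $[\bX,\BX]$. The choice made in the proof
in \cite{Szu} is $w_k=\varepsilon_1\cdots\varepsilon_k$. We assume $w_0=1$. This
is no restriction in (\ref{main}), since both sums may be multiplied by $w_0$.
Thus
\begin{equation}\label{walsh}
\E w_k=0,\qquad \E w_kw_l=0\qquad(k,l\ge1,\ k\ne l).
\end{equation}
Finally, for $c>0$ put
\begin{equation}\label{h}
h_0=1,\qquad h_k=\frac{(2ck)^k}{k!}\quad(k\ge1).
\end{equation}

\subsection{Transversals}

A map $s:[1,N]\to[1,k]$ selects one entry from each row of a matrix
$[\bx_1,\ldots,\bx_k]$. We call the resulting vector
\[
\bx^s=(x_{s(i),i})_{i\le N}
\]
a \emph{transversal}. The entries of $\BX$ are independent, and $X_{ji}$ has the
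law of $X_i$. Therefore every transversal $\bX^s$ of $\BX$ has the law of
$(X_i)_{i\le N}$.

\begin{lemma}\label{count}
For $1\le k\le n$ there are real numbers $a_{k,s}$, indexed by the maps
$s:[1,N]\to[1,k]$, such that for all $\bx_1,\ldots,\bx_k\in\R^N$,
\[
Q_k(\bx_1,\ldots,\bx_k)=\sum_s a_{k,s}\,Q_k(\bx^s),\qquad
\sum_s|a_{k,s}|\le\frac{(2k)^k}{k!}.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{identity}
k!\,Q_k(\bx_1,\ldots,\bx_k)=
\sum_{\emptyset\ne\bb\subset[1,k]}(-1)^{k-|\bb|}\,|\bb|^{k-N}
\sum_{s:[1,N]\to\bb}Q_k(\bx^s).
\end{equation}
Only distinct indices $i_1,\ldots,i_k$ occur in $Q_k$. For such indices, as $s$
ranges over the maps into $\bb$, the tuple $(s(i_1),\ldots,s(i_k))$ takes each
value in $\bb^k$ exactly $|\bb|^{N-k}$ times. So the right side of
(\ref{identity}) equals
\[
\sum_{j_1,\ldots,j_k\in[1,k]}Q_k(\bx_{j_1},\ldots,\bx_{j_k})
\sum_{\{j_1,\ldots,j_k\}\subset\bb\subset[1,k]}(-1)^{k-|\bb|}.
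\]
The inner sum is $1$ if $(j_1,\ldots,j_k)$ is a permutation of $[1,k]$, and $0$
otherwise. Since $Q_k$ is symmetric, (\ref{identity}) follows. The absolute
values of the coefficients on its right side add up to
$\sum_{\bb}|\bb|^k\le 2^kk^k$.
\end{proof}

\section{CONVEXITY AND DECOUPLING}

\subsection{Lower decoupling}

\begin{theorem}\label{thm}
Let $c\ge2$, and let $\Phi:\BE\to[0,\infty]$ be a convex Borel function. Then
\begin{equation}\label{modular}
\E\,\Phi\Big(\sum_{k=0}^n w_k\Qd_k\Big)\le
\E\,\Phi\Big(\sum_{k=0}^n w_kh_kQ_k(\bX)\Big).
\end{equation}
In particular, (\ref{main}) holds in every Orlicz space. If the $X_i$ are
symmetric, the factors $w_k$ may be deleted from the left sides of (\ref{main})
and (\ref{modular}).
\end{theorem}

\begin{proof}
Denote by $R$ the sum on the right side of (\ref{modular}), and hold $\bX$
fixed. By (\ref{walsh}), the average of $R$ over $\bm w$ is $f_0$. For $k\ge1$,
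its average over $\bm w$ conditionally on $w_k$ is $f_0+w_kh_kQ_k(\bX)$, because
the indicator of $\{w_k=\pm1\}$ is $(1\pm w_k)/2$. The law of this random vector
does not change if we replace $w_k$ by $-w_k$, or $\bX$ by a transversal
$\bX^s$. Hence Jensen's inequality gives
\begin{equation}\label{pieces}
\Phi(f_0)\le\E\Phi(R),\qquad
\E\,\Phi\big(f_0\pm w_kh_kQ_k(\bX^s)\big)\le\E\Phi(R).
\end{equation}

Put $\lambda_{k,s}=|a_{k,s}|/h_k$. By Lemma \ref{count}, the total weight
satisfies
\[
\lambda=\sum_{k=1}^n\sum_s\lambda_{k,s}\le\sum_{k=1}^nc^{-k}<1,
\]
and
\begin{equation}\label{comb}
\sum_{k=0}^nw_k\Qd_k=(1-\lambda)f_0+\sum_{k=1}^n\sum_s\lambda_{k,s}
\big(f_0\pm w_kh_kQ_k(\bX^s)\big),
\end{equation}
where $\pm$ is the sign of $a_{k,s}$. This is a convex combination of the
vectors in (\ref{pieces}), so (\ref{modular}) follows from the convexity of
$\Phi$.

To obtain (\ref{main}), apply (\ref{modular}) to $\Phi(x)=\varphi(\|x\|/t)$ for
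all $t>0$.

Finally, let the $X_i$ be symmetric. For fixed $\bm w$, multiplying each column
$\bX_j$ by $w_{j-1}w_j$ preserves the law of $\BX$ and turns $\Qd_k$ into
$w_k\Qd_k$. Thus $\sum_k\Qd_k$ and $\sum_kw_k\Qd_k$ have the same law.
\end{proof}

\subsection{Limitations on the removal of signs}

Deleting the Walsh functions from both sides of (\ref{main}) would give, in
$L^p(\BE)$,
\begin{equation}\label{nosigns}
\Big\|\sum_{k=0}^n\Qd_k\Big\|_p\le\Big\|\sum_{k=0}^nh_kQ_k(\bX)\Big\|_p.
\end{equation}

\begin{proposition}\label{example}
Let $\BE$ be $\R^2$ with the maximum norm, and let $\bX$ be a Rademacher
sequence. For every $c>0$ there is a family $(f_0,f_1,f_2)$ for which
(\ref{nosigns}) fails for all $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
Choose $N>h_2+1$ and put
\[
f_0=\Big(1,\,1-\frac1N\Big),\qquad f_1=0,\qquad
f_2(i,j)=\Big(0,\,-\frac1{h_2N^2}\Big)\quad(i\ne j,\ i,j\le N).
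\]
With $S=X_1+\cdots+X_N$ we have $\sum_{i\ne j}X_iX_j=S^2-N$. Hence
\[
f_0+h_2Q_2(\bX)=\big(1,\,1-S^2/N^2\big),
\]
and this vector always has norm $1$.

The first coordinate of $f_0+\Qd_2$ is also $1$, so its norm is at least $1$.
With probability $4^{-N}$ we have $X_{1i}=1$ and $X_{2i}=-1$ for all $i\le N$.
On that event the second coordinate is $(1-1/N)(1+1/h_2)>1$. Therefore
$\|f_0+\Qd_2\|_p>1$.
\end{proof}

\subsection{Removal of signs in some spaces}

The example relies on the constant term. When $f_0=0$ there is still an
obstruction, and it can be described exactly.

For $F:\{-1,1\}^N\to\BE$, let $F_k$ be the part of degree $k$ in the Walsh
expansion of $F$. Fix $1<p<\infty$. The space $\BE$ is \emph{$K$-convex} if
$\|F_1\|_p\le K\|F\|_p$ with a constant $K$ independent of $N$ and $F$.

We use the following theorem of Pisier \cite{Pis} (see also
\cite[Theorem 25]{EI}). If $\BE$ is $K$-convex, then there are $M\ge1$ and
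$\theta>0$, depending only on $\BE$ and $p$, such that in the complexification
of $\BE$,
\[
\Big\|\sum_ke^{-kz}F_k\Big\|_p\le M\|F\|_p\qquad(|\arg z|\le\theta).
\]
This sector contains a segment $\{b+it:|t|\le\pi\}$ with $b>0$. Taking Fourier
coefficients in $t$, we get
\begin{equation}\label{pisier}
\|F_k\|_p\le A^k\|F\|_p\qquad(k\ge1),\qquad\text{where }A=Me^b.
\end{equation}

\begin{proposition}\label{Kconv}
Let $1<p<\infty$.
\begin{itemize}
\item[(i)] If $\BE$ is $K$-convex, there is $c=c(\BE,p)$ such that
(\ref{nosigns}) holds whenever the $X_i$ are symmetric and $f_0=0$. For
arbitrary $f_0$ it holds with the right side doubled.
\item[(ii)] Let $h_1,h_2,\ldots$ be any positive numbers. If (\ref{nosigns})
holds for a Rademacher sequence, all $n$, and all $\bm f$ with $f_0=0$, then
$\BE$ is $K$-convex.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Take $c=2A$ and put $F=\sum_kh_kQ_k(\bX)$. We may assume that
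$X_i=\varepsilon_i|X_i|$, with Rademacher signs independent of the moduli.
Conditioning on the moduli, we obtain $\|f_0\|\le\|F\|_p$ from Jensen's
inequality, and $\|h_kQ_k(\bX)\|_p\le A^k\|F\|_p$ from (\ref{pisier}). By Lemma
\ref{count},
\[
\|\Qd_k\|_p\le c^{-k}\|h_kQ_k(\bX)\|_p\le2^{-k}\|F\|_p\qquad(k\ge1).
\]
Summing over $k$ proves both claims.

(ii) Given $F:\{-1,1\}^N\to\BE$, take $n=N$ and choose $\bm f$ with $f_0=0$ and
$h_kQ_k(\bX)=F_k(\bX)$ for $k\ge1$. The conditional expectation of
$\sum_k\Qd_k$ given $\bX_1$ is $F_1(\bX_1)/h_1$. Therefore
\[
\|F_1\|_p\le h_1\Big\|\sum_k\Qd_k\Big\|_p\le h_1\|F-F_0\|_p\le2h_1\|F\|_p.
\qedhere
\]
\end{proof}

\begin{remark}
In particular, no choice of multipliers makes (\ref{nosigns}) true in $\ell^1$.
The standard example showing that $\ell^1$ is not $K$-convex is the Riesz
product $F(\bx)=\prod_{i\le N}(1+x_iy_i)$, regarded as a function of $y$ in
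$L^1(\{-1,1\}^N)\subset\ell^1$. It has norm $1$, while
$F_1(\bx)=\sum_ix_iy_i$ has norm of order $\sqrt N$.
\end{remark}

\section{CONCLUDING REMARKS}

\subsection{Multipliers}

Identity (\ref{identity}) gives
\[
\sum_s|a_{k,s}|\le B_k=\frac1{k!}\sum_{r=1}^k\binom kr r^k .
\]
So the proof of Theorem \ref{thm} works for $h_0=1$ and any positive multipliers
with $\sum_{k\ge1}B_k/h_k\le1$. Since $(r/k)^k\le e^{r-k}$, we have
$B_k\le(1+e^{-1})^kk^k/k!$. Hence every $c\ge1+e^{-1}$ is admissible in
(\ref{h}). For comparison, the constant supplied by \cite[Lemma 3.4]{Szu} is
$(1-a_0)^{-1/a_0}$, where $a_0=\inf\{a>0:\varphi^a\text{ is convex}\}$. It is at
least $e$, and it tends to infinity as $a_0\to1$.

\subsection{Non-multiplicative kernels}

The proof of Lemma \ref{count} does not use multilinearity. Replace each term
$f_k(i_1,\ldots,i_k)\,x_{1i_1}\cdots x_{ki_k}$ by
\[
G_k(i_1,\ldots,i_k;\,x_{1i_1},\ldots,x_{ki_k}),
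\]
where $G_k$ is a Borel function with values in a separable Banach space. Assume
that $G_k$ vanishes when two indices coincide, and that it is invariant under
simultaneous permutations of the indices and the variables. Then
(\ref{identity}) and (\ref{modular}) hold with the same proofs. This gives the
infinite order lower decoupling inequality for $U$-statistics considered in
\cite[Section 5.2]{Szu}.

\end{document}
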